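\documentclass[aps,notitlepage,nofootinbib,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\Db}{\bar{\mathcal D}}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Emergent de Sitter Space from a Topological Fixed Point:\\
Stability and Exact Exponents of the Stochastic Pre-geometric Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A stochastic gradient flow has been proposed to connect Wilczek's pre-geometric gravity to a topological BF theory. The evidence for this ultraviolet limit is a solution of the Higgs equation with its drift removed. We analyze the fully coupled flow on a closed four-manifold. We prove that the BF fixed point is nonlinearly stable, however weak the noise, with probability tending to one as the initial perturbations of the connection and of the $B$ field tend to zero. The initial Higgs field is arbitrary. Near a rigid flat connection the result also holds for gauge-covariant noise, which does not act on the connection, and the exact rate is then given by Bessel functions. In that case there is a sharp transition in the strength of the Higgs noise. Below it, the earlier decay law is correct. Above it, the Higgs field becomes a composite of $B\wedge B$ and acquires a different exponent. On the round four-sphere this composite generates geometry: for generic small data, even with no initial Higgs field, the emergent metric converges to that of global de Sitter space.
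\end{abstract}

\maketitle

\section{Introduction}
\noindent
One response to the difficulty of quantizing the metric is to regard it as a derived quantity. In the gauge theories of MacDowell and Mansouri \cite{MM} and of Wilczek \cite{Wilczek,ACMM}, the metric appears when $SO(1,4)$ or $SO(3,2)$ is broken to the Lorentz group. Such theories are close to topological ones. They can be written as deformed BF theories \cite{SS,FS}, and Euclidean gravity has recently been obtained from a BF theory by integrating out fields \cite{CM}. These constructions relate actions to one another. They do not supply an evolution from one phase to the other.

Addazi, Capozziello, Liu, Marcian\`o, Meluccio and Su \cite{source} proposed such an evolution, based on stochastic quantization \cite{PW,Lulli}. The connection $A$, the two-form $B$ and a Higgs multiplet $\phi$ follow a Langevin equation with multiplicative noise in a thermal time $s$. Dropping the drift of the Higgs equation, they obtained
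\begin{equation}\label{old}
\phi(s)\approx e^{W_\phi(s)-\sigma_\phi^2s/2}\,\phi(0),
\end{equation}
where $W_\phi$ is a Brownian motion of variance $\sigma_\phi^2s$. They concluded that the limit $s\to\infty$ is a topological ultraviolet (UV) fixed point. This leaves open whether the coupled flow exists for all $s$, whether the connection becomes flat, and whether the discarded drift is negligible. Later work still treats the fixed point as suggested rather than established \cite{AM}.

Here we answer these three questions near a flat connection, without truncating the equations. We prove convergence to the BF fixed point and compute the exponents. For gauge-covariant noise we locate the noise strength at which Eq.~\eqref{old} fails, and show that beyond it the flow can create a de Sitter geometry from data that contain no metric.

Stabilization by noise is classical in finite dimensions \cite{Khas,ACW}. For field equations, a single noise multiplying all fields can be removed by a rescaling \cite{GHV,ERS}, and we use that argument in one special case. In general, our noise does not commute with the linearized flow, which has no dissipation. We therefore identify each mode with a Dirac equation with random mass, whose Lyapunov exponent is known \cite{OE,BCGL,CT}, and bound all modes at once at the cost of finitely many derivatives. The loss is absorbed by combining decay and energy estimates, in the spirit of Klainerman and Ponce \cite{KP}.

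The paper is organized as follows. Sec.~\ref{theory} recalls the action and the emergent metric. Sec.~\ref{flow} defines the flow and gives its linear exponents. Sec.~\ref{UV} establishes the UV fixed point, Sec.~\ref{trans} the phase transition, and Sec.~\ref{dS} the emergence of de Sitter space. Sec.~\ref{concl} contains our conclusions. The proofs are in the appendices.

\section{Pre-geometric gravity as a deformed BF theory}\label{theory}
\noindent
Let $M$ be a closed, connected, oriented four-manifold. The gauge group is $SO(1,4)$, $SO(3,2)$ or $SO(5)$, with invariant metric $\eta_{AB}$. The action of Ref.~\cite{source} is
\begin{equation}\label{action}
S=\int_M\left(B_{AB}\wedge F^{AB}+\epsilon_{ABCDE}B^{AB}\wedge B^{CD}\phi^E\right).
\end{equation}
For $\phi$ of fixed norm it is the gravitational action of Refs.~\cite{SS,FS}. For $\phi=0$ it is the BF action, with field equations $F=0$ and $\D B=0$.

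For $SO(1,4)$, take $\eta=\mathrm{diag}(-,+,+,+,+)$. Where $\eta(\phi,\phi)>0$, the emergent metric in units of the curvature radius is \cite{SW}
\begin{equation}\label{metric}
g_{\mu\nu}=\eta_{AB}\D_\mu n^A\D_\nu n^B,\qquad n=\phi/\sqrt{|\eta(\phi,\phi)|}.
\end{equation}
The same definition applies to $SO(5)$. For $SO(3,2)$, with $\eta=\mathrm{diag}(+,+,+,-,-)$, one uses the region $\eta(\phi,\phi)<0$. The metric is gauge invariant and depends only on the direction of $\phi$. It can therefore have a nondegenerate limit while $\phi\to0$.

\section{Stochastic gradient flow}\label{flow}
\noindent
The Langevin equation of Ref.~\cite{source} is $\partial_sX=-i\,\delta S/\delta X+\xi_XX$, in the It\^o sense, for $X=A,B,\phi$. It requires a metric on field space, which that paper leaves implicit. We use the $L^2$ pairing built from $\eta$ and an auxiliary Riemannian metric on $M$, with Hodge star $*$. Define
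\[
(\phi\cdot B)^{AB}=\epsilon^{AB}{}_{CDE}B^{CD}\phi^E,\qquad
q(B)^E=-*\left(\epsilon_{ABCD}{}^{E}B^{AB}\wedge B^{CD}\right).
\]
After the substitution $B\to iB$, $\phi\to-i\phi$ the flow is real (Appendix~\ref{appA}):
\begin{align}
dA&=-*\D B\,ds+(A-\bar A)\,dW_g,\label{fA}\\
dB&=-*(F+2\,\phi\cdot B)\,ds+B\,dW_f,\label{fB}\\
d\phi&=q(B)\,ds+\phi\,dW_\phi.\label{fphi}
\end{align}
We work with real fields in these variables. The drift vanishes exactly on the solutions of the Euler--Lagrange equations of \eqref{action}. The reference connection $\bar A$ is flat, with holonomy in a compact subgroup. Ref.~\cite{source} corresponds to $\bar A=0$.

The processes $W_g,W_f,W_\phi$ are the components of a Brownian motion that is constant on $M$, as in Eq.~\eqref{old}. They have variances $\sigma_i^2s$ and arbitrary correlations. We write
\[
\E_i(s)=e^{W_i(s)-\sigma_i^2s/2},\qquad \tau^2=\mathrm{Var}\,[W_g(1)+W_f(1)].
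\]
We assume $\sigma_f,\sigma_\phi>0$ and consider two cases.
\begin{itemize}
\item[(I)] $\sigma_g>0$ and $\tau>0$. This is the noise of Ref.~\cite{source}, excluding only $W_g=-W_f$.
\item[(II)] $\sigma_g=0$, and $\bar A$ is rigid: every $\Db$-closed adjoint-valued one-form is $\Db$-exact. For $\bar A=0$ this means $b_1(M)=0$.
\end{itemize}
In case (II) the flow does not involve $\bar A$ and is gauge covariant.

Let $0<k_1^2\le k_2^2\le\dots$ be the eigenvalues of the Hodge Laplacian $\bar\Delta$ of $\bar A$ on coexact adjoint-valued one-forms, and let $E_1$ be the lowest eigenspace. Put
\[
\mu=\frac{\sigma_f^2-\sigma_g^2}{4},\qquad v=\frac14\mathrm{Var}\,[W_g(1)-W_f(1)],\qquad
\Gamma_\nu(z)=-\frac z2\frac{d}{dz}\ln\left[J_\nu^2(z)+Y_\nu^2(z)\right],
\]
with $J_\nu,Y_\nu$ the Bessel functions. Appendix~\ref{appB} shows that the linearized mode of frequency $k$ has the almost sure exponent
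\begin{equation}\label{lamk}
\lambda(k)=-\frac{\sigma_g^2+\sigma_f^2}{4}+v\,\Gamma_{\mu/v}(k/v),
\end{equation}
where the last term is absent if $v=0$. The supremum of all linear exponents of $A$ and $B$, leaving out pure gauge modes in case (II), is
\begin{equation}\label{lamstar}
\lambda_*=\begin{cases}
-\min\{\sigma_g^2/2,\ \sigma_f^2/2,\ \tau^2/8\}&\text{in case (I)},\\[1mm]
-\dfrac{\sigma_f^2}{4}\left[1-\Gamma_1\!\left(4k_1/\sigma_f^2\right)\right]&\text{in case (II)}.
\end{cases}
\end{equation}
In case (II) one has $-\sigma_f^2/8<\lambda_*<0$. The Bessel asymptotics give $\lambda_*\sim-\sigma_f^2/8$ for weak noise and $\lambda_*\sim-(4k_1^2/\sigma_f^2)\ln(\sigma_f^2/k_1)$ for strong noise. Very strong covariant noise thus slows the approach to the topological phase.

\section{The ultraviolet fixed point}\label{UV}
\noindent
We take deterministic initial data
\begin{equation}\label{data}
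A(0)=\bar A+\delta\,a_0,\qquad B(0)=\delta\,B_0,\qquad\phi(0)=\phi_0,
\end{equation}
where $0<\delta\le1$ and $(a_0,B_0,\phi_0)$ ranges over any fixed bounded subset of $C^\infty$. We write $\|\cdot\|_m$ for the norm of the Sobolev space $H^m$. The letter $K$ denotes a finite random variable, independent of $s$, such that $\mathbb P(K>R)\to0$ as $R\to\infty$, uniformly in $\delta$ and in the data. It may depend on $m$ and $\ve$ and may change from line to line.

\begin{theorem}\label{T1}
In cases (I) and (II) there are events $\mathcal G_\delta$, with $\mathbb P(\mathcal G_\delta)\to1$ as $\delta\to0$ uniformly in the data, on which the following holds. The solution of \eqref{fA}--\eqref{fphi} is smooth for all $s\ge0$. There is a flat connection $A_\infty$, gauge equivalent to $\bar A$, such that for every $m$ and every $\ve>0$
\begin{align}
\|A-A_\infty\|_m+\|B\|_m&\le K\delta\,e^{(\lambda_*+\ve)s},\label{decAB}\\
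\|\phi\|_m&\le Ke^{(\lambda_\phi+\ve)s},\qquad\lambda_\phi=\max\{-\sigma_\phi^2/2,\ 2\lambda_*\}.\label{decphi}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{appC}. The coupling $\phi$ that breaks topological invariance disappears, and the limit solves the BF equations. In case (II) the connection becomes flat although no noise acts on it. The drift rotates curvature into $B$, and the noise damps $B$.

If the three noises coincide, large data can also be treated. In this case one also sees that the conclusion of Theorem~\ref{T1} cannot in general hold with probability one.

\begin{theorem}\label{T2}
Let $W_g=W_f=W_\phi$, with variance $\sigma^2s$, and let $X=(A-\bar A,B,\phi)$. For every $X(0)\in H^3$, with probability at least $\exp(-C\|X(0)\|_3/\sigma^2)$, the solution is global and $\|X(s)\|_3=O(\E_\phi(s))$. The constant $C$ is independent of $\sigma$ and $X(0)$. For $SO(5)$ on a flat torus and every $b_0>0$, there are data of size proportional to $b_0$ that blow up with probability exactly $1-e^{-16b_0/\sigma^2}$.
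\end{theorem}

This is proved in Appendix~\ref{appE}.

\section{Phase transition in the Higgs sector}\label{trans}
\noindent
Equation~\eqref{fphi} is equivalent to
\begin{equation}\label{phiexact}
\phi(s)=\E_\phi(s)\left[\phi_0+\int_0^s\E_\phi(t)^{-1}\,q(B(t))\,dt\right].
\end{equation}
Equation~\eqref{old} omits the integral. The critical value for this omission is
\begin{equation}\label{crit}
\sigma_c^2=4|\lambda_*|,\qquad\text{so that}\qquad
\sigma_c^2=\sigma_f^2\left[1-\Gamma_1(4k_1/\sigma_f^2)\right]\quad\text{in case (II)}.
\end{equation}

\begin{theorem}\label{T3}
On $\mathcal G_\delta$ the following holds, with limits taken in $C^\infty$.
\begin{itemize}
\item[(a)] If $\sigma_\phi<\sigma_c$, then $\phi/\E_\phi\to\phi_\infty$, where $\|\phi_\infty-\phi_0\|_m\le K\delta^2$.
\item[(b)] In case (II), choose the gauge $A_\infty=\bar A$. There are a random $\zeta\in E_1$, a constant $c'>0$ and real processes $y_1,y_2$, with $s^{-1}\ln|(y_1,y_2)|\to\lambda_*$, such that in every $H^m$
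\[
F=y_1\,\Db\zeta+O(e^{(\lambda_*-c')s}),\qquad B=y_2\,\beta+O(e^{(\lambda_*-c')s}),\qquad\beta=k_1^{-1}*\Db\zeta .
\]
\item[(c)] In case (II), in the same gauge, if $\sigma_\phi>\sigma_c$ there is a positive process $w$ with
\[
s^{-1}\ln w(s)\to2\lambda_*,\qquad\phi/w\to q(\beta).
\]
\end{itemize}
In case (II), if $a_0,B_0$ are fixed, $\phi_0=O(\delta)$ in $C^\infty$, and $a_0$ has nonzero projection on $E_1$, then $\zeta\ne0$ with probability tending to one as $\delta\to0$.
\end{theorem}

The proof is in Appendix~\ref{appD}. Part (b) shows that the rate $\lambda_*$ is attained by the nonlinear flow. Below $\sigma_c$ the Higgs field keeps its initial profile, and Eq.~\eqref{old} holds up to a correction of order $\delta^2$. This covers identical noises, for which $\sigma_c^2=2\sigma^2$.

Above $\sigma_c$, whenever $q(\beta)\ne0$, the Higgs exponent is exactly $2\lambda_*$, and Eq.~\eqref{old} is too small by an exponential factor. The limiting profile then lies in a finite-dimensional family determined by the lowest mode of $B$. Since $\sigma_c^2<\sigma_f^2/2$ in case (II), covariant noises of equal strength are always above the transition.

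\section{Emergence of de Sitter space}\label{dS}
\noindent
Let $M$ be the unit sphere $S^4\subset\mathbb R^5$, with coordinates $x^i$ and the round auxiliary metric, and let $\bar A=0$. Case (II) applies when $\sigma_g=0$. Here $k_1^2=6$, and $E_1$ consists of the Killing forms $\zeta^{AB}=\Omega^{AB}_{ij}x^i\dd x^j$, with $\Omega$ antisymmetric in $i,j$ \cite{IT}. Define the $5\times5$ matrix
\begin{equation}\label{Cmat}
\mathsf C(\zeta)^{Em}=-\tfrac16\,\epsilon_{ABCD}{}^{E}\,\epsilon^{ijklm}\,\Omega^{AB}_{ij}\Omega^{CD}_{kl}.
\end{equation}
For $\Omega^{AB}_{ij}=\delta^A_i\delta^B_j-\delta^A_j\delta^B_i$ this matrix is diagonal and invertible, so $\det\mathsf C$ is a nonzero polynomial on $E_1$. We call $a_0$ \emph{generic} if its projection $\zeta_1$ on $E_1$ has $\det\mathsf C(\zeta_1)\ne0$. This is an open and dense condition.

\begin{theorem}\label{T4}
Take $SO(1,4)$ on $S^4$ with $\sigma_g=0$, fix $a_0$ and $B_0$, and assume one of the following.
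\begin{itemize}
\item[(a)] $\sigma_\phi<\sigma_c$ and $\phi_0(x)=x$.
\item[(b)] $\sigma_\phi>\sigma_c$, $a_0$ is generic, and $\phi_0=O(\delta)$ in $C^\infty$. The choice $\phi_0=0$ is allowed.
\end{itemize}
Then, with probability tending to one as $\delta\to0$, the metric \eqref{metric} converges smoothly on compact subsets of an open set $\mathcal U\subset S^4$, and $\mathcal U$ with the limiting metric is isometric to the whole de Sitter hyperboloid. In (b), $\phi/w\to\mathsf C(\zeta)x$ with $\mathsf C(\zeta)$ invertible. For $SO(3,2)$ and $SO(5)$ the limit is the anti-de Sitter hyperboloid and the round sphere, respectively.
\end{theorem}

The proof is in Appendix~\ref{appD}. Since $q(\beta)\neq0$ in (b), both branches of $\lambda_\phi$ are realized, and the Higgs exponent has a kink at $\sigma_c$.

In (a) the flow starts near the de Sitter vacuum and restores it. In (b) there need be no metric at $s=0$. A small ripple of the connection excites $B$, the composite $\epsilon\,B\wedge B$ generates $\phi$, and the direction of $\phi$ defines an invertible tetrad. The limit is a Lorentzian solution of $R_{\mu\nu}=3g_{\mu\nu}$, obtained without a symmetry-breaking potential or a simplicity constraint.

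\section{Conclusions}\label{concl}
\noindent
The topological fixed point proposed in Ref.~\cite{source} is a stable limit of the fully coupled flow, and it survives when the noise is made gauge covariant. The decay law \eqref{old} describes one of two phases. In the other, the Higgs field is composite, and on the round sphere it generates de Sitter space.

Ref.~\cite{source} suggested comparing the exponents of this flow with those of asymptotic safety. Equations~\eqref{lamk}, \eqref{lamstar} and \eqref{decphi} provide them on the stochastic side. In case (I), $\lambda_*$ is independent of the manifold and of the auxiliary metric. In case (II), it depends on them only through $k_1$. In both cases it varies continuously with the noise, so a comparison requires a microscopic determination of the noise covariance.

Our results have definite limits. The noise is constant on $M$, and the flow uses an auxiliary metric. Except in Theorem~\ref{T2}, the initial perturbations of $A$ and $B$ are small. We have not treated $\sigma_\phi=\sigma_c$ beyond the bounds of Theorem~\ref{T1}, nor covariant noise near a flat connection with moduli. The limiting geometries have constant curvature. We do not prove the further claim of Ref.~\cite{source} that all of General Relativity is an infrared fixed point, or that $s$ is an energy scale.

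\appendix

\section{Choice of variables and of gauge}\label{appA}
\noindent
With the pairing $\int(\delta A_{AB}\wedge*\delta A^{AB}+\delta B_{AB}\wedge*\delta B^{AB}+\delta\phi_E*\delta\phi^E)$, the gradient of \eqref{action} is $(-*\D B,\ *(F+2\phi\cdot B),\ -q(B))$. Multiplying by $-i$ and substituting $B\to iB$, $\phi\to-i\phi$ gives \eqref{fA}--\eqref{fphi}.

Because the holonomy of $\bar A$ lies in a compact group, the bundles carry positive inner products parallel for $\bar A$. We use them for adjoints, projections and the norms $\|X\|_m=\|(1+\bar\Delta)^{m/2}X\|_{L^2}$. Then $\Db^\dagger=-*\Db*$. For $a=A-\bar A$, the linear part of the drift is
\[
L(a,B)=(-*\Db B,\ -*\Db a),
\]
which generates a unitary group on each $H^m$. The remaining terms are quadratic and contain no derivatives. For $m\ge3$ they are controlled by the product estimate
\begin{equation}\label{tame}
\|XX'\|_m\le C_m\left(\|X\|_3\|X'\|_m+\|X\|_m\|X'\|_3\right).
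\end{equation}
The drift is therefore a locally Lipschitz perturbation of $L$. There is a unique maximal mild solution in $H^m$, which continues as long as its norm stays bounded \cite{DPZ}. It\^o's formula applies to $\|X\|_m^2$ after conjugation with $e^{-sL}$.

In case (II) we add a drift along gauge orbits, following Zwanziger \cite{Zw}. Set $\chi=-\sigma_f^2\bar\Delta^{-1}\Db^\dagger a$ and add $(\D\chi,[B,\chi],-\chi\phi)$ to the drift. This adds $-\sigma_f^2\Pi a$ to $L$, where $\Pi$ projects on exact forms. The other new terms are quadratic and obey \eqref{tame}, because $\|\chi\|_{m+1}\le C_m\|a\|_m$.

Given a solution of the modified flow, solve $\partial_su=u\chi$ with $u(0)=1$. The fields
\begin{equation}\label{undo}
uAu^{-1}-(\dd u)u^{-1},\qquad uBu^{-1},\qquad u\phi
\end{equation}
solve the original flow with the same data. Indeed, the original flow is gauge covariant, the terms in $\partial_su$ cancel the added drift, and there is no It\^o correction because $u$ is $C^1$ in $s$. Below we use the modified flow in case (II), and we set $u=1$ in case (I).

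\section{It\^o calculus for the linearized flow}\label{appB}
\noindent
\emph{Modes.} Let $e_j$ be orthonormal coexact eigenforms with eigenvalues $k_j^2$. The forms $k_j^{-1}*\Db e_j$ are an orthonormal basis of the coexact two-forms. For $k=k_j$, the corresponding coefficients $\mathbf y=(y_1,y_2)$ of $a$ and $B$ obey
\begin{equation}\label{mode}
dy_1=ky_2\,ds+y_1\,dW_g,\qquad dy_2=-ky_1\,ds+y_2\,dW_f .
\end{equation}
Let $U_k(s,t)$ be the propagator of \eqref{mode}. By the Hodge decomposition, the remaining modes are closed forms. Closed two-forms are multiplied by $\E_f$. Closed one-forms are multiplied by $\E_g$ in case (I), and by $e^{-\sigma_f^2s}$ in case (II), where they are exact.

Write $U_k(s,0)=(\E_g\E_f)^{1/2}V_k(s)$ and $h=\frac12(W_g-W_f)+\mu s$. Then $V_k\in SL(2,\mathbb R)$ is the propagator of the Stratonovich system
\begin{equation}\label{dirac}
dy_1=ky_2\,ds+y_1\circ dh,\qquad dy_2=-ky_1\,ds-y_2\circ dh .
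\end{equation}
If $v=0$, then $h=0$ and $V_k$ is a rotation. For $v>0$ we use the following result \cite{OE,BCGL}, reviewed in Sec.~2.1 of Ref.~\cite{CT}: if $h$ is a Brownian motion with drift $\mu$ and variance $vs$, and $k>0$, the top Lyapunov exponent of \eqref{dirac} is $\gamma(k)=v\Gamma_{\mu/v}(k/v)$. This gives \eqref{lamk}.

\medskip\noindent
\emph{The largest exponent.} Nicholson's formula (Ref.~\cite{Watson}, \S13.73) states that $J_\nu^2+Y_\nu^2=8I/\pi^2$, where
\[
I(z)=\int_0^\infty\cosh(2\nu t)\,\mathsf K_0(2z\sinh t)\,dt
=\frac1{2z}\int_0^\infty c_\nu\!\left(\frac{t}{2z}\right)\mathsf K_0(t)\,dt,
\qquad c_\nu(\sinh t)=\frac{\cosh2\nu t}{\cosh t},
\]
and $\mathsf K_0,\mathsf K_1$ denote modified Bessel functions. We may take $\nu\ge0$. For $\nu\le\frac12$ the function $c_\nu$ is nonincreasing, so $zI$ is nondecreasing and $\Gamma_\nu\le\frac12$. For $\nu>\frac12$, integrating $\nu I$ by parts gives
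\[
(\nu-\Gamma_\nu)\,I=z\int_0^\infty\sinh[(2\nu-1)t]\,\mathsf K_1(2z\sinh t)\,dt>0 .
\]
Thus $\gamma(k)\le\max\{|\mu|,v/2\}$. Since $4v+\tau^2=2(\sigma_g^2+\sigma_f^2)$, this yields $\lambda(k)\le\lambda_*$ in case (I). The three values in \eqref{lamstar} come from closed one-forms, closed two-forms and the limit $k\to\infty$, where $\Gamma_\nu\to\frac12$.

In case (II), $\mu=v=\sigma_f^2/4$ and $c_1(t)=(1+2t^2)/\sqrt{1+t^2}$. This function is increasing, so $\frac12<\Gamma_1<1$. Moreover,
\[
\frac{d^2\ln c_1}{d(\ln t)^2}=\frac{2t^2(3+4t^2)}{(1+2t^2)^2(1+t^2)^2}>0 .
\]
By H\"older's inequality, $\ln(zI)$ is strictly convex in $\ln z$. Hence $\Gamma_1$ and $\lambda(k)$ are strictly decreasing, which proves \eqref{lamstar}.

\medskip\noindent
\emph{The angular process.} Let $v>0$. In polar coordinates $(r,\theta)$, the It\^o form of \eqref{dirac} is
\begin{align*}
d\ln r&=\rho(\theta)\,ds+\cos2\theta\,(dh-\mu\,ds),\qquad\rho=\mu\cos2\theta+v\sin^22\theta,\\
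d\theta&=(-k-\mu\sin2\theta+v\sin2\theta\cos2\theta)\,ds-\sin2\theta\,(dh-\mu\,ds).
\end{align*}
The angle, taken modulo $\pi$, has generator $\mathcal A_k=-k\partial_\theta+\mathcal A_0$, with $\mathcal A_0$ independent of $k$. Denote its semigroup by $P_t$.

In the quadrants $\pm y_1y_2>0$, the variable $y=\pm\ln|y_1/y_2|$ satisfies $dy=2k\cosh y\,ds\pm2\,dh$. By Feller's test it reaches $+\infty$ in finite time. On the axes the angular noise vanishes and the drift is $-k$, so the process enters the next quadrant. It therefore hits $\theta=0$ from every starting point. By the strong Markov property, the law of its long-time averages does not depend on the starting point, so the invariant probability is unique. Denote averages in this probability by $\langle\cdot\rangle$.

For smooth $H$, uniqueness and compactness imply that $T^{-1}\int_0^TP_tH\,dt\to\langle H\rangle$ uniformly. The smooth function $f=\int_0^T(1-t/T)P_tH\,dt$ satisfies $H+\mathcal A_kf=T^{-1}\int_0^TP_tH\,dt$. For large $T$ we obtain
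\begin{equation}\label{corr}
|H+\mathcal A_kf-\langle H\rangle|\le\ve .
\end{equation}
It\^o's formula for $f(\theta)$ now shows that time averages of $H$ converge almost surely to $\langle H\rangle$, from every starting point. In particular $\langle\rho\rangle=\gamma(k)$, and every fixed nonzero vector has exponent $\lambda(k)$ under $U_k$. Also $\langle\sin^2\theta\rangle>0$, because $\theta=0$ is not invariant.

\begin{lemma}\label{L1}
Let $U(s,t)$ be the linear propagator of $Y=(a,B)$. For each $\ve>0$ there are an integer $l$ and a random $K$ such that, for all $m$ and all $s\ge t\ge0$,
\begin{equation}\label{prop}
\|U(s,t)Y\|_m\le Ke^{\ve t+(\lambda_*+\ve)(s-t)}\|Y\|_{m+l}.
\end{equation}
In case (II), on the complement of the modes with $k=k_1$, the same holds with $\lambda_*$ replaced by a fixed $\lambda'<\lambda_*$.
\end{lemma}

\begin{proof}
We first choose correctors $f_k$ satisfying \eqref{corr} for $H=\rho$, with $C^1$ norms bounded uniformly over the spectrum. The function $\rho-v/2=\mu\cos2\theta-\frac v2\cos4\theta$ has zero integral over a period. For $f_k=k^{-1}\int_0^\theta(\rho-v/2)$ we get $\rho+\mathcal A_kf_k=v/2+O(1/k)$. Averaging gives $\gamma(k)=v/2+O(1/k)$, so this choice works for large $k$. Only finitely many frequencies remain, and for them we use the construction above. If $v=0$ we take $f_k=0$.

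For a unit vector $\mathbf y$, It\^o's formula then gives
\[
\ln|U_k(s,0)\mathbf y|\le C+(\lambda(k)+\ve)s+\mathcal M_s,
\]
where $\mathcal M$ is a continuous martingale with quadratic variation at most $Cs$, and $C$ is independent of $k$. The exponential martingale inequality gives $\mathbb P(\sup_s(\mathcal M_s-\ve s)>R)\le e^{-2\ve R/C}$. Hence $\sup_se^{-(\lambda(k)+2\ve)s}|U_k(s,0)|$ has a tail bounded by a negative power, uniformly in $k$. So does $\sup_{t\le1}|U_k(t,0)^{-1}|$, since $|U_k^{-1}|=|U_k|/(\E_g\E_f)$.

For an integer $n\ge0$ and $t\in[n,n+1]$, write $U_k(s,t)=U_k(s,n)U_k(t,n)^{-1}$. By stationarity of the increments, the variables
\[
K_{j,n}=\sup_{n\le t\le n+1,\ s\ge t}e^{-(\lambda(k_j)+2\ve)(s-t)}|U_{k_j}(s,t)|
\]
satisfy $\mathbb P(K_{j,n}>R)\le CR^{-p}$, with $C$ and $p>0$ independent of $j$ and $n$. A union bound gives
\[
\mathbb P\left(K_{j,n}>Rj^{2/p}e^{\ve n}\text{ for some }j,n\right)\le CR^{-p}\sum_{j,n}j^{-2}e^{-p\ve n}\le C'R^{-p}.
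\]
Weyl's law gives $j\le Ck_j^4$, so the factor $j^{2/p}$ costs at most $8/p$ derivatives. For the closed modes, $|W_i(s)|\le K+\ve s/2$ implies
\begin{equation}\label{scalar}
\E_i(s)/\E_i(t)\le Ke^{\ve t+(-\sigma_i^2/2+\ve)(s-t)}.
\end{equation}
Summing squares over the modes and renaming $\ve$ proves \eqref{prop}. The last assertion follows because $\lambda(k)$ is strictly decreasing and $-\sigma_f^2/2<\lambda_*$.
\end{proof}

\section{Global solution of the coupled flow}\label{appC}
\noindent
We prove Theorem~\ref{T1}. Put $\psi=\phi-\E_\phi\phi_0$, $Y=(a,B)$ and, in this appendix, $X=(Y,\psi)$. Then $X(0)=O(\delta)$. Let $\N$ be the drift of $X$ minus its linear part $L$, including the gauge term in $L$ in case (II). Let $\N_Y$ be its $Y$ component. Every term of $\N_Y$ contains a factor of $Y$. By \eqref{tame}, for $m\ge3$,
\begin{equation}\label{Nbound}
\|\N\|_m\le C_m(\E_\phi+\|X\|_3)\|X\|_m,\qquad
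\|\N_Y\|_m\le C_m(\E_\phi\|\phi_0\|_m+\|X\|_m)\|Y\|_m .
\end{equation}
The first constant depends on the bound for $\phi_0$, which need not be small. Set
\[
c=\tfrac12\min\{|\lambda_*|,\sigma_\phi^2/2\},\qquad b=\tfrac12\max_i\sigma_i^2 .
\]

The linear drift does not increase $\|X\|_N$. It\^o's formula and \eqref{Nbound} therefore show that $\|X\|_N^2\exp[-2bs-2C_N\int_0^s(\E_\phi+\|X\|_3)\,dt]$ is a nonnegative local supermartingale up to the lifetime. The maximal inequality gives
\begin{equation}\label{energy}
\|X(s)\|_N\le K\delta\exp\left[bs+C_N\int_0^s(\E_\phi+\|X\|_3)\,dt\right]
\end{equation}
for every $N\ge3$. The solution thus stays smooth while $\|X\|_3$ is bounded. The rate $b$ does not depend on $N$, and this allows us to absorb the loss in \eqref{prop}.

\begin{lemma}\label{L2}
Let $\kappa>0$ and $0<\ve\le c/8$. On $[0,T)$, let $Z$ be continuous in $H^m$ and satisfy $Z(s)=U(s,0)Z(0)+\int_0^sU(s,t)G(t)\,dt$. Suppose that
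\[
\|U(s,t)\|_{H^{m+l}\to H^m}\le Ke^{\ve t-\kappa(s-t)},\qquad
\|G(t)\|_{m+l}\le Ke^{-ct/2}\|Z(t)\|_{m+l},
\]
and that for each $N$ one has $\|Z(t)\|_N\le K\delta e^{bt}$, with $K$ depending on $N$. Then $\|Z(s)\|_m\le K\delta e^{-\kappa s}$, with $K$ independent of $T$.
\end{lemma}

\begin{proof}
Choose $N$ so that $\vartheta=l/(N-m)<1$ satisfies $\vartheta(\kappa+b)\le c/8$. Interpolation gives $\|Z\|_{m+l}\le\|Z\|_m^{1-\vartheta}\|Z\|_N^\vartheta$. The finite quantity $R(s)=\delta^{-1}\sup_{t\le s}e^{\kappa t}\|Z(t)\|_m$ therefore obeys
\[
R\le K+KR^{1-\vartheta}\int_0^\infty e^{[\ve-c/2+\vartheta(\kappa+b)]t}\,dt\le K+\frac{4K}{c}R^{1-\vartheta}.
\]
Hence $R\le\max\{2K,(8K/c)^{1/\vartheta}\}$.
\end{proof}

\noindent
\emph{Global existence.} Each mode of $X$ solves a linear It\^o equation with a forcing of finite variation. The variation of constants formula therefore holds pathwise, with $G=\N$. Let $T$ be the first time at which $\|X\|_3\ge e^{-cs}$, or the lifetime if there is no such time.

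On $[0,T)$ we have $\E_\phi+\|X\|_3\le Ke^{-cs}$. Equations~\eqref{prop}, \eqref{scalar}, \eqref{Nbound} and \eqref{energy} give the hypotheses of Lemma~\ref{L2} with $Z=X$, $m=3$ and $\kappa=c$. Thus $\|X\|_3\le K_*\delta e^{-cs}$ on $[0,T)$, where we take $K_*\ge\|X(0)\|_3/\delta$. Define $\mathcal G_\delta=\{K_*\delta<1\}$. Its probability tends to one. On this event, continuity and the continuation criterion force $T=\infty$.

\medskip\noindent
\emph{The rate.} On $\mathcal G_\delta$, interpolation between the $H^3$ bound and \eqref{energy}, with $N$ large, gives $\|X\|_m\le K\delta e^{-cs/2}$ for every $m$. The second bound in \eqref{Nbound} now lets us apply Lemma~\ref{L2} with $Z=Y$ and $\kappa=-\lambda_*-\ve$. For every $m\ge3$ and small $\ve$ we obtain
\begin{equation}\label{sharp}
\|Y\|_m\le K\delta e^{(\lambda_*+\ve)s},\qquad
\|\N_Y\|_m\le K\delta\,(\delta+\|\phi_0\|_m)\,e^{(\lambda_*-c/4)s}.
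\end{equation}

In case (II), $\|\chi\|_{m+1}$ obeys the first of these bounds. Gronwall's inequality shows that $u$ and $u^{-1}$ stay bounded in $H^{m+1}$, and that $u$ has a limit with $\|u(s)-u_\infty\|_{m+1}\le K\delta e^{(\lambda_*+\ve)s}$. Transforming back by \eqref{undo} proves \eqref{decAB}, with $A_\infty$ the transform of $\bar A$ by $u_\infty$. Finally, $\|q(B)\|_m\le K\delta^2e^{2(\lambda_*+\ve)s}$. Inserting this in \eqref{phiexact} and using \eqref{scalar} proves \eqref{decphi}. \qed

\section{Asymptotic solution for $\phi^A$}\label{appD}
\noindent
\emph{Proof of Theorem~\ref{T3}.} Put $\alpha=2\lambda_*+\sigma_\phi^2/2$, which has the sign of $\sigma_\phi-\sigma_c$. The integrand in \eqref{phiexact} is bounded in $H^m$ by $K\delta^2e^{(\alpha+\ve)t}$. This proves (a).

For (b), use the modified flow. By \eqref{sharp} and the last assertion of Lemma~\ref{L1}, the part of $Y$ orthogonal to the lowest modes is $O(e^{(\lambda_*-c')s})$ for some $c'>0$. The lowest modes form a process $Z\in\mathbb R^2\otimes E_1$. Writing $U(s)=U_{k_1}(s,0)$, and $\N_1$ for the projection of $\N_Y$, we have
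\begin{equation}\label{low}
Z(s)=U(s)\left[Z(0)+\int_0^sU(t)^{-1}\N_1(t)\,dt\right].
\end{equation}

The tail bounds in Lemma~\ref{L1} give the integrability required by Oseledets' theorem \cite{Arnold}. Since $\det U=\E_f$, the two exponents of $U$ are $\lambda_+=\lambda_*$ and $\lambda_-=-\sigma_f^2/2-\lambda_*<\lambda_*$. Let $\mathbf y_-$ be a random vector with exponent $\lambda_-$. The fixed vector $\mathbf y_+=(1,0)$ has exponent $\lambda_+$ by Appendix~\ref{appB}. Let $\ell_\pm$ be the basis dual to $\mathbf y_\pm$. Cramer's rule gives
\[
|\ell_\pm U(t)^{-1}|=\frac{|U(t)\mathbf y_\mp|}{\det U(t)\,|\det(\mathbf y_+,\mathbf y_-)|}=e^{(-\lambda_\pm+o(1))t}.
\]
By \eqref{sharp}, the integral in
\begin{equation}\label{zeta}
\zeta=\ell_+Z(0)+\int_0^\infty\ell_+U(t)^{-1}\N_1(t)\,dt
\end{equation}
converges, and its tail beyond $s$ is $O(e^{-cs/8})$. The $\mathbf y_-$ component of \eqref{low} has exponent at most $\max\{\lambda_-,\lambda_*-c/4\}$. After decreasing $c'$,
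\[
Z(s)=U(s)\mathbf y_+\otimes\zeta+O(e^{(\lambda_*-c')s}).
\]
Set $(y_1,y_2)=U(s)\mathbf y_+$ and use $F=\Db a+a\wedge a$. This proves (b) for the modified flow. The original solution in the gauge $A_\infty=\bar A$ differs from it by the gauge transformation $u_\infty^{-1}u(s)=1+O(e^{(\lambda_*+\ve)s})$, which changes only the error terms.

For (c), $\alpha>0$, and (b) gives $q(B)=y_2^2\,q(\beta)+O(e^{(2\lambda_*-c'/2)s})$. Put $\mathcal J(s)=\int_0^sy_2^2\,\E_\phi^{-1}dt$. The integrand equals $\sin^2\theta(t)\,e^{(\alpha+o(1))t}$. For each $\ve\in(0,1)$, the convergence of time averages gives
\[
\int_{(1-\ve)s}^s\sin^2\theta\,dt\sim\ve s\,\langle\sin^2\theta\rangle,\qquad\langle\sin^2\theta\rangle>0 .
\]
Hence $s^{-1}\ln\mathcal J\to\alpha$. Equation~\eqref{phiexact} becomes
\[
\phi/\E_\phi=\mathcal J\,q(\beta)+O\left(1+e^{(\alpha-c'/4)s}\right).
\]
The error is $o(\mathcal J)$, so (c) holds with $w=\E_\phi\mathcal J$.

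It remains to locate $\zeta$. Write $Z(0)=\delta(\zeta_1,\zeta_2)$ and $t_*=\ell_+(0,1)$. The variable $t_*$ does not depend on $\delta$. If $\phi_0=O(\delta)$, then \eqref{sharp} and \eqref{zeta} give
\begin{equation}\label{zetalin}
\zeta/\delta=\zeta_1+t_*\zeta_2+O(K\delta).
\end{equation}
The law of $t_*$ has no atoms. Indeed, on the event $t_*=t_0$ the fixed vector $(-t_0,1)$ is proportional to $\mathbf y_-$, whereas it has exponent $\lambda_+$ almost surely. If $\zeta_1\ne0$, it follows that $\zeta_1+t_*\zeta_2\ne0$ almost surely. Equation~\eqref{zetalin} then gives the last assertion. \qed

\medskip\noindent
\emph{Proof of Theorem~\ref{T4}.} Work in the gauge $A_\infty=0$. In both cases a positive multiple of $\phi$ converges smoothly to a map $\Phi:S^4\to\mathbb R^5$. We claim that, with probability tending to one, $\Phi/|\Phi|$ is a diffeomorphism of $S^4$, where $|\cdot|$ is the Euclidean norm.

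In (a), Theorem~\ref{T3}(a) and $u_\infty=1+O(K\delta)$ give $\Phi=x+O(K\delta)$ in $C^1$. The claim follows because diffeomorphisms are open in $C^1$.

In (b), $\Phi=q(\beta)$ with $\beta=*\dd\zeta/\sqrt6$. Two-forms satisfy $*\omega\wedge*\omega'=\omega\wedge\omega'$, and on $S^4$ we have $*(\dd x^i\wedge\dd x^j\wedge\dd x^k\wedge\dd x^l)=\epsilon^{ijklm}x_m$. Therefore $\Phi=\mathsf C(\zeta)x$. The polynomial $t\mapsto\det\mathsf C(\zeta_1+t\zeta_2)$ is nonzero at $t=0$, so it has finitely many roots. Almost surely $t_*$ is none of them. By \eqref{zetalin} and homogeneity, $\mathsf C(\zeta)$ is invertible with probability tending to one. This proves the claim.

Radial projection maps $\{x\in S^4:\eta(x,x)>0\}$ diffeomorphically onto the hyperboloid $\eta(n,n)=1$. Thus $n_\infty=\Phi/\sqrt{\eta(\Phi,\Phi)}$ is a diffeomorphism from $\mathcal U=\{\eta(\Phi,\Phi)>0\}$ onto that hyperboloid. On compact subsets of $\mathcal U$, $n\to n_\infty$ and $A\to0$ smoothly. The metric \eqref{metric} therefore converges to $\eta(\dd n_\infty,\dd n_\infty)$, the pullback of the de Sitter metric. For the other two groups only the quadric changes. \qed

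\section{Identical noises}\label{appE}
\noindent
We prove Theorem~\ref{T2} by the rescaling used in Ref.~\cite{GHV}. Write $\E=\E_\phi$ and $X=\E\tilde X$. The drift has the form $LX+Q(X,X)$, so $\partial_s\tilde X=L\tilde X+\E\,Q(\tilde X,\tilde X)$. Unitarity and \eqref{tame} give
\[
\|\tilde X(s)\|_3\le\frac{\|X(0)\|_3}{1-C_0\|X(0)\|_3\int_0^s\E\,dt}
\]
as long as the denominator is positive. Dufresne's identity \cite{Duf} states that $2/(\sigma^2\int_0^\infty\E\,dt)$ is exponentially distributed with mean one. The denominator therefore stays bounded away from zero with probability $\exp(-2C_0\|X(0)\|_3/\sigma^2)$.

For the example, take $A=\bar A=0$ on a flat torus, and let $\omega=\dd x^1\wedge\dd x^2+\dd x^3\wedge\dd x^4$, so that $*\omega=\omega$ and $*(\omega\wedge\omega)=2$. Put $B^{12}=B^{34}=p\,\omega$ and $\phi^5=f$, with $p,f$ constant on $M$ and all other independent components zero. The flow preserves this form, and the drifts of $p$ and $f$ are $-4pf$ and $-16p^2$. The line $f=-2p$ is invariant, and on it $dp=8p^2ds+p\,dW_\phi$. The solution with $p(0)=b_0$ is
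\[
p(s)=\frac{b_0\,\E(s)}{1-8b_0\int_0^s\E\,dt}.
\]
It blows up exactly when $8b_0\int_0^\infty\E\,dt>1$, an event of probability $1-e^{-16b_0/\sigma^2}$. \qed

\end{document}
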